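\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=480pt,totalheight=660pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\def\me{\mathsf{e}}
\def\mv{\mathsf{v}}
\def\mG{\mathsf{G}}
\def\mD{\mathsf{D}}
\def\ea{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp heat kernel estimates on a network]{Sharp heat kernel estimates on a network\\ with non-local node conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08, 35R02; Secondary 47D06, 34B45}
\keywords{Diffusion on networks; non-local Kirchhoff conditions; two-sided Gaussian estimates; measurable coefficients}

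\begin{document}

\begin{abstract}
We study the heat kernel of a finite network with measurable, uniformly elliptic diffusion coefficients, whose nodes carry Dirichlet conditions or are coupled by an arbitrary complex matrix. We prove a Gaussian upper bound with the exact constant $1/4$ and find the largest distance for which it holds. Whenever the semigroup is positive, we determine the kernel up to a multiplicative constant, at all points and all times. The exponent in this two-sided estimate can be taken to be exactly Gaussian if and only if the coefficients lie in the Besov space $B^{1/2}_{2,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

For constant coefficients and Kirchhoff node conditions, the heat kernel of a network is a series of Gaussians indexed by walks. This goes back to J.-P. Roth~\cite{Ro84} and S. Nicaise~\cite{Ni87}; see \cite{KPS07} and \cite{BHJ22} for extensions and for short-time consequences. For variable coefficients one looks for estimates instead.

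D. Mugnolo~\cite{Mu07} considered the equation $\dot u=(cu')'$ on a finite network, with $c$ of class $C^1$ on each edge and with node conditions in which a matrix $B$ couples the flux at one node to the values at the others. When $B$ is diagonal with negative entries, \cite[Thm.~4.7]{Mu07} gives an upper bound of the form $Ct^{-1/2}e^{-b|x-y|^2/t+t}$ with some $b>0$. An example in that paper shows that the method, Davies' perturbation argument, breaks down for non-diagonal $B$. Later S. Haeseler~\cite{Ha11} treated Kirchhoff conditions on possibly infinite networks with measurable coefficients. He derived two-sided Gaussian estimates from a parabolic Harnack inequality, an approach that produces different exponential constants above and below. For non-local Robin conditions on domains, Gaussian bounds were sought by domination in~\cite{GMNO13}. However, J. Gl\"uck and J. Mui~\cite[Prop.~3.7]{GM24} showed that domination by a local problem forces locality, and they proved ultracontractivity instead, cf. also~\cite{Sc26}.

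Our aim is to find the true size of the kernel $K_t$ on a finite network, for measurable $c$ and non-local $B$. We regard each non-zero off-diagonal entry of $B$ as a directed \emph{jump} of length zero, and we call a self-avoiding path made of pieces of edges and of jumps a \emph{route}. Let $\ell(\gamma)$ be the intrinsic length of a route $\gamma$, $N(\gamma)$ its number of jumps, and $\delta$ the distance to the Dirichlet nodes. Summing over the finitely many routes from $x$ to $y$, put
\begin{equation}\label{H}
H_t(x,y):=\frac1{\sqrt t}\sum_\gamma\Big(1\wedge\frac{\delta(x)}{r_\gamma}\Big)\Big(1\wedge\frac{\delta(y)}{r_\gamma}\Big)\,r_\gamma^{N(\gamma)}\,e^{-I_\gamma(t)},\qquad r_\gamma:=\frac{t}{\ell(\gamma)+\sqrt t}.
\end{equation}
The \emph{action} $I_\gamma(t)$ is computed from an ordinary differential equation along $\gamma$. Up to a bounded error it is the sum of $\ell(\gamma)^2/4t$ and a non-negative term that measures the oscillation of $c$ at scale $r_\gamma$ (Proposition~\ref{action}).

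Our main result, Theorem~\ref{main}, says that for $t\le1$ one has $|K_t|\le CH_t$ for \emph{every} complex matrix $B$, and $K_t\ge C^{-1}H_t$ whenever the semigroup is positive. Theorem~\ref{large} gives matching bounds for $t\ge1$. It follows that always
\[
|K_t(x,y)|\le C_\omega\, t^{-1/2}e^{\omega t}e^{-\rho(x,y)^2/4t},\qquad t>0,
\]
where $\rho$ is the length of a shortest route and $\omega$ is any number above the spectral bound. No larger distance can replace $\rho$, and a Gaussian bound in the ordinary network distance holds if and only if $B$ is diagonal (Theorem~\ref{gauss}). This settles the non-local case left aside in~\cite{Mu07}. Finally, the two-sided estimate holds with $\ell(\gamma)^2/4t$ in place of $I_\gamma(t)$ if and only if $c\in B^{1/2}_{2,\infty}$ on every edge (Theorem~\ref{besov}). We have not found this criterion in the literature, even for an interval. Our constants depend on the graph, and infinite networks are not treated.

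For \emph{local, self-adjoint} operators, upper bounds with optimal exponential constant are due to E.B. Davies~\cite{Dav87} and A. Sikora~\cite{Si96}, and Varadhan's logarithmic asymptotics were extended to measurable coefficients by J.R. Norris~\cite{No97}. In that special case our contribution is the two-sided estimate up to constants. Several of our tools are borrowed. The expansion of the resolvent is a version of the loop-erasure formula for random walks, cf.~\cite[Chapt.~9]{LL10}. The product formulae are those behind J.T. Kent's description of hitting times~\cite{Ke80}, and we invert them by the saddle point method, cf.~\cite{Dan54}. A relation between the growth of solutions and the mean oscillation of the coefficient, at a fixed scale, appears in the Szeg\H{o} theory of R. Bessonov and S. Denisov~\cite{BD20}.

\section{General framework}

Let $\mG$ be a finite connected network with vertices $\mv_1,\dots,\mv_n$ and edges $\me_1,\dots,\me_m$, where $\me_j$ is identified with $[0,l_j]$. Loops and multiple edges are allowed. We write $\dist$ for the path metric and set $l:=\min_jl_j$. Fix a possibly empty set $\mD$ of Dirichlet vertices, and put
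\[
\mG^\circ:=\mG\setminus\mD,\qquad \delta(x):=1\wedge\dist(x,\mD),
\]
with $\dist(x,\emptyset)=\infty$. Let $c$ be a measurable function on $\mG$ with $0<c_-\le c\le c_+<\infty$, and let $B=(b_{ih})$ be a complex matrix indexed by the vertices outside $\mD$. The setting of \cite{Mu07} corresponds to $l_j=1$, $\mD=\{\mv_n\}$ and $c$ edgewise $C^1$.

Let $V_0$ consist of the continuous functions on $\mG$ that are edgewise in $H^1$ and vanish on $\mD$, and define
\[
\ea(f,g):=\int_\mG cf'\overline{g'}\,dx-\sum_{i,h}b_{ih}f(\mv_h)\overline{g(\mv_i)},\qquad f,g\in V_0.
\]
This form is continuous and $L^2$-elliptic, by \eqref{sob} below. The associated analytic semigroup on $L^2(\mG)$ is denoted by $(T(t))_{t\ge0}$. Its generator $A$ acts by $Au=(cu')'$. At each $\mv_i\notin\mD$, the values of $cu'$, with derivatives pointing into the incident edges, add up to $-\sum_hb_{ih}u(\mv_h)$. By analyticity the growth bound equals the spectral bound $s(A)$.

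We need two consequences of the form criteria \cite[Thms.~2.6 and~2.21]{Ou05}, cf. \cite[Thm.~3.5 and Prop.~3.6]{Mu07}. Smoothness of $c$ plays no role in them, and accretivity is achieved by rescaling.
\begin{itemize}
\item The semigroup is positive if and only if $B$ is real and $b_{ih}\ge0$ for $i\ne h$. We call this the \emph{positive case}. Positivity persists if Dirichlet conditions are added at finitely many points.
\item If $B^0$ and $B$ are both in the positive case and $B^0\le B$ entrywise, then the semigroup of $B$ dominates that of $B^0$.
\end{itemize}

Unless we say otherwise, constants $C$ and those implied by $\lesssim$ and $\asymp$ depend only on $\mG$, $\mD$, $c_\pm$ and $B$.

\begin{defi}
Let $x,y\in\mG^\circ$. Subdivide $\mG$ at $x$ and $y$, and call the edges of the subdivided graph \emph{segments}. A \emph{route} $\gamma$ from $x$ to $y$ consists of pairwise distinct vertices $x=p_0,p_1,\dots,p_q=y$ of the subdivided graph, none of them in $\mD$, and of $q\geq0$ steps. The $k$-th step is either a segment $J_k$ joining $p_{k-1}$ to $p_k$, oriented in this way, or a \emph{jump}. A jump is allowed if $p_{k-1}=\mv_i$, $p_k=\mv_h$ and $b_{ih}\ne0$. We denote the number of jumps by $N(\gamma)$ and set
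\[
\ell(J):=\int_Jc^{-1/2}dx,\qquad \ell(\gamma):=\sum_{J\in\gamma}\ell(J),\qquad \rho(x,y):=\min_\gamma\ell(\gamma).
\]
Here $J$ runs over the segments of $\gamma$, and $\rho(x,y):=\infty$ if there is no route.
\end{defi}

Both $q$ and the number of routes are bounded independently of $x,y$. Erasing the loops of a concatenation shows that $\rho$ satisfies the triangle inequality. It need not be symmetric, and it may vanish off the diagonal.

Given an oriented segment $J=[\alpha,\beta]$ and $z\in\mathbb C$, let $\vartheta$ and $\varsigma$ solve $(cu')'=zu$ on $J$ with $(u,cu')(\alpha)$ equal to $(1,0)$ and $(0,1)$, respectively. We write $\theta_J(z):=\vartheta(\beta)$, $s_J(z):=\varsigma(\beta)$ and $|J|:=\beta-\alpha$.

\begin{defi}
The \emph{action} of a route $\gamma$ at time $t>0$ is
\[
I_\gamma(t):=\sup_{\lambda\ge0}\big(\log\Theta_\gamma(\lambda)-\lambda t\big),\qquad\text{where }\ \Theta_\gamma:=\prod_{J\in\gamma}\theta_J.
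\]
We write \eqref{H} as $H_t(x,y)=\sum_\gamma H^\gamma_t$. Replacing $I_\gamma(t)$ by $\ell(\gamma)^2/4t$ defines $\widetilde H_t(x,y)=\sum_\gamma\widetilde H^\gamma_t$.
\end{defi}

We also fix the two lengths
\[
\eta:=\frac l8\sqrt{\frac{c_-}{c_+}},\qquad \ell_0:=\frac{l}{8\sqrt{c_+}}=\frac{\eta}{\sqrt{c_-}}.
\]

\section{Basic results}

Let $S:=\{z\ne0:|\arg z|<3\pi/4\}$. For $z\in S$ put
\[
\ea_z(f,g):=\ea(f,g)+z(f\mid g)_{L^2},\qquad\|f\|_z^2:=\|f'\|_2^2+|z|\,\|f\|_2^2.
\]
For a finite set $Z$ with $\mD\subset Z\subset\mG$, let $V_Z:=\{f\in V_0:f|_Z=0\}$.

\begin{lemma}\label{green}
There is $\lambda_0\ge1$ with the following property. For all $Z$ as above, $y\in\mG$ and $z\in S_0:=\{z\in S:|z|>\lambda_0\}$, exactly one function $R^Z_z(\cdot,y)\in V_Z$ satisfies
\[
\ea_z(R^Z_z(\cdot,y),g)=\overline{g(y)}\qquad\text{for all }g\in V_Z.
\]
It is continuous in $(x,y)$ and holomorphic in $z$, and
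\[
|R^Z_z(x,y)|\lesssim|z|^{-1/2},\qquad |R^Z_z(y,y)|\asymp|z|^{-1/2}\wedge\dist(y,Z).
\]
\end{lemma}

\begin{proof}
If $|z|\ge l^{-2}$, every point lies in a subinterval of an edge of length $|z|^{-1/2}$. Hence every edgewise $H^1$-function satisfies
\begin{equation}\label{sob}
\|f\|_\infty^2\le|z|^{1/2}\|f\|_2^2+2\|f\|_2\|f'\|_2\le2|z|^{-1/2}\|f\|_z^2.
\end{equation}
For $B=0$ we have $\operatorname{Re}\big(e^{-\frac i2\arg z}\ea_z(f,f)\big)\gtrsim\|f\|_z^2$ and $|\ea_z(f,g)|\lesssim\|f\|_z\|g\|_z$. By \eqref{sob} both inequalities extend to general $B$ once $|z|$ is large. The Lax--Milgram lemma gives existence, uniqueness and holomorphy of $w:=R^Z_z(\cdot,y)$. Since evaluation at $y$ is a functional on $V_Z$ that depends norm-continuously on $y$, it also gives joint continuity.

Let $\Lambda$ be the norm of this functional with respect to $\|\cdot\|_z$. Then $\|w\|_z\asymp\Lambda$ and $|w(y)|=|\ea_z(w,w)|\asymp\Lambda^2$. Put $h:=|z|^{-1/2}\wedge\dist(y,Z)$. From \eqref{sob} and $|g(y)|^2\le\dist(y,Z)\|g'\|_2^2$ (if $Z\neq\emptyset$) we get $\Lambda^2\le2h$. If $h>0$, the test function $(1-\dist(\cdot,y)/h)^+$ gives $\Lambda^2\gtrsim h$. Finally, \eqref{sob} yields $\|w\|_\infty\lesssim|z|^{-1/2}$.
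\end{proof}

Let $\mathcal C_\lambda$ be the upward oriented contour $\{\lambda+se^{\pm2\pi i/3}:s\ge0\}$. On it $|z|\ge\frac{\sqrt3}2\lambda$. If $F$ is holomorphic and polynomially bounded on $S_0$, then
\[
\mathcal L^{-1}F(t):=\frac1{2\pi i}\int_{\mathcal C_\lambda}e^{zt}F(z)\,dz
\]
is continuous in $t>0$ and independent of $\lambda\ge2\lambda_0$. If $F$ is also the Laplace transform of a measure on $[0,\infty)$, then $\mathcal L^{-1}F$ is the density of this measure on $(0,\infty)$. To see this, apply the inversion formula to $z^{-k}F$ with $k$ large, bend the contour and differentiate $k$ times.

Since $R^Z_z$ is the resolvent kernel of the form $\ea$ restricted to $V_Z$, the corresponding semigroup has the continuous kernel $K^Z_t:=\mathcal L^{-1}R^Z(t)$. The choice $\lambda=2\lambda_0+1/t$ gives
\begin{equation}\label{ultra}
|K^Z_t(x,y)|\lesssim t^{-1/2}e^{2\lambda_0t},
\end{equation}
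so $R^Z(x,y)$ is the Laplace transform of $K^Z(x,y)$ for all $x,y$. We omit the superscript when $Z=\mD$. Thus $T(t)f(x)=\int_\mG K_t(x,y)f(y)\,dy$.

\begin{lemma}\label{bdry}
For $0<t\le1$ one has $|K_t(x,y)|\lesssim t^{-3/2}\delta(x)\delta(y)$. For $t\ge1$ one has $|K_t(x,y)|\lesssim\|T(t-1)\|\,\delta(x)\delta(y)$.
\end{lemma}

\begin{proof}
Let $t\le1$, $\|f\|_2=1$ and $u:=T(t)f$. Analyticity and ellipticity give $\|(cu')'\|_2\lesssim t^{-1}$ and $\|u'\|_2\lesssim t^{-1/2}$. Apply \eqref{sob} with $|z|=\lambda_0/t$ to $u$ and to $cu'$. This gives $\|u\|_\infty+\|u'\|_\infty\lesssim t^{-3/4}$, whence $|u(x)|\lesssim t^{-3/4}\delta(x)$. Therefore $\|K_t(x,\cdot)\|_2\lesssim t^{-3/4}\delta(x)$. Passing to $B^*$, also $\|K_t(\cdot,y)\|_2\lesssim t^{-3/4}\delta(y)$. Both claims now follow from the semigroup law.
\end{proof}

\begin{lemma}\label{segment}
Let $J$ be a segment.
\begin{enumerate}
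\item One has $\theta_J(z)=\prod_{k\ge1}(1+z/\mu_k(J))$ with $\mu_k(J)\asymp k^2|J|^{-2}$, and
\begin{equation}\label{cosh}
\cosh\big(|J|\sqrt{\lambda/c_+}\big)\le\theta_J(\lambda)\le\cosh\big(|J|\sqrt{\lambda/c_-}\big),\qquad\lambda\ge0.
\end{equation}
\item The function $1/s_J$ is the Laplace transform of a positive measure on $[0,\infty)$.
\item For $z\in S$ one has $|s_J(z)/\theta_J(z)|\asymp|z|^{-1/2}\wedge|J|$ and $|1/\theta_J(z)|\lesssim1+|J|\,|z|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sturm--Liouville theory, $\theta_J$ and $s_J$ are entire of order at most $\frac12$ and have simple zeros. These are the negatives of the Neumann--Dirichlet eigenvalues $\mu_k(J)$ and of the Dirichlet eigenvalues $\mu_k'(J)$ of $-(cu')'$, respectively. Hadamard's theorem gives the product in (1). By the min-max principle, $\mu_k(J)$ lies between $c_-$ and $c_+$ times $(k-\frac12)^2\pi^2|J|^{-2}$, which proves the rest of (1). Likewise $s_J(0)/s_J(z)=\prod_k(1+z/\mu'_k(J))^{-1}$ with $s_J(0)>0$. This is the Laplace transform of a convergent sum of independent exponential random variables, so (2) holds.

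For (3), let $w:=(s_J/\theta_J)\vartheta-\varsigma$. Then $w(\beta)=0$ and $cw'(\alpha)=-1$. Hence $\int_J(cw'\overline{g'}+zw\overline g)=\overline{g(\alpha)}$ for all $g\in H^1(J)$ with $g(\beta)=0$. Such $g$ satisfy $|g(\alpha)|^2\le(|z|^{-1/2}\wedge|J|)\|g\|_z^2$, and tent functions attain this bound up to a constant. As in Lemma~\ref{green},
\[
|s_J/\theta_J|=|w(\alpha)|\asymp\|w\|_z^2\asymp|z|^{-1/2}\wedge|J|.
\]
The Wronskian identity gives $1/\theta_J=-cw'(\beta)=1-z\int_Jw$. To conclude, note that $|z\int_Jw|\le|z|^{1/2}|J|^{1/2}\|w\|_z\lesssim|J|^{1/2}|z|^{1/4}$.
\end{proof}

Let $\gamma$ be a route. Put $Z_k:=\mD\cup\{p_0,\dots,p_{k-1}\}$ and $d_k:=\dist(p_k,Z_k)$ for $0\le k\le q$. Give the $k$-th step the weight $W_k:=1/s_{J_k}(z)$ if it is a segment, and $W_k:=b_{ih}$ if it is a jump from $\mv_i$ to $\mv_h$. Define
\[
R^\gamma_z:=\prod_{k=0}^qR_z^{Z_k}(p_k,p_k)\prod_{k=1}^qW_k,\qquad
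\phi_\gamma(r):=\frac{\prod_{k=0}^q(r\wedge d_k)}{\prod_{J\in\gamma}(r\wedge|J|)}.
\]
By Lemmas~\ref{green} and~\ref{segment}, and by inspection of $\phi_\gamma$,
\begin{equation}\label{size}
|\Theta_\gamma(z)R^\gamma_z|\asymp\phi_\gamma(|z|^{-1/2})\quad(z\in S_0),\qquad
\frac{\phi_\gamma(r')}{\phi_\gamma(r)}\le\Big(\frac r{r'}\vee\frac{r'}r\Big)^{2q+1}\quad(r,r'>0).
\end{equation}
In particular $R^\gamma$ is polynomially bounded, and we may set $K^\gamma_t:=\mathcal L^{-1}R^\gamma(t)$.

\begin{prop}\label{expansion}
For $x,y\in\mG^\circ$ one has $R_z(x,y)=\sum_\gamma R^\gamma_z$ and $K_t(x,y)=\sum_\gamma K^\gamma_t$, where $\gamma$ runs over the routes from $x$ to $y$. In the positive case every $K^\gamma_t$ is non-negative.
\end{prop}

\begin{proof}
Let $Z\supset\mD$ be a set of vertices of the subdivided graph with $y\notin Z$, and let $p\notin Z\cup\{y\}$ be a further vertex. Put $u:=R_z^{Z\cup\{p\}}(\cdot,y)$. The functional $g\mapsto\overline{g(y)}-\ea_z(u,g)$ on $V_Z$ vanishes when $g(p)=0$, so it equals $\chi\overline{g(p)}$ for some $\chi\in\mathbb C$. Thus $u=R^Z_z(\cdot,y)-\chi R^Z_z(\cdot,p)$. Evaluating at $p$ gives $R^Z_z(p,y)=\chi R^Z_z(p,p)$.

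To compute $\chi$, take $g$ equal to $1$ at $p$ and to $0$ at all other vertices, and integrate by parts. On a segment $J$ from $p$ to $p'$ the function $u$ is a multiple of $\varsigma$, so $cu'(p)=u(p')/s_J(z)$. Hence $\chi=\sum Wu(p')$, where the sum is over all segments and jumps from $p$ to some $p'\notin Z\cup\{p\}$ and $W$ is the weight of that step. We have shown that
\[
R^Z_z(p,y)=R^Z_z(p,p)\sum W\,R_z^{Z\cup\{p\}}(p',y).
\]
Start from $Z=\mD$, $p=x$, and iterate until $y$ is reached or no step is available. This gives the first expansion, and $\mathcal L^{-1}$ gives the second.

In the positive case $K^{Z_k}_t(p_k,p_k)\ge0$. By Lemma~\ref{segment}(2), every factor of $R^\gamma$ is then the Laplace transform of a positive measure, and so is their product.
\end{proof}

\section{The action of a route}

From now on we write $\ell=\ell(\gamma)$, $N=N(\gamma)$ and $r=r_\gamma=t/(\ell+\sqrt t)$ when the route and the time are clear. For $k=1,2$ let
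\[
\Sigma_k(\lambda):=\sum_{J\in\gamma}\sum_{j\ge1}(\lambda+\mu_j(J))^{-k},
\]
so that $\Sigma_1=(\log\Theta_\gamma)'$.

\begin{lemma}\label{maximizer}
One has $0\le I_\gamma(t)\lesssim\ell^2/t$. There is a constant $L_0\ge1$ such that for $\ell^2\ge L_0t$ the supremum defining $I_\gamma(t)$ is attained at a point $\lambda$ with
\[
\Sigma_1(\lambda)=t,\qquad\lambda\asymp\ell^2/t^2\asymp r^{-2},\qquad\Sigma_2(\lambda)\asymp t/\lambda.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{cosh}. Since $\mu_j(J)\asymp j^2|J|^{-2}$, comparison with an integral gives $\Sigma_k(\lambda)\lesssim\ell\lambda^{1/2-k}$. For $\lambda\ge\ell^{-2}$ the longest segment, which has $|J|\asymp\ell$, gives the reverse inequality. In particular $\Sigma_1(\ell^{-2})>t$ if $L_0$ is large. As $\Sigma_1$ decreases to $0$, it takes the value $t$ at a unique $\lambda>\ell^{-2}$, and this is the maximizer. The remaining claims follow from $t\asymp\ell\lambda^{-1/2}$.
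\end{proof}

We measure the oscillation of $c$ at scale $h>0$ by
\[
\Omega_J(h):=\frac1{h^2}\iint_{\xi,\xi'\in J,\ |\xi-\xi'|<h}|c(\xi)-c(\xi')|^2\,d\xi\,d\xi',\qquad\Omega_\gamma:=\sum_{J\in\gamma}\Omega_J.
\]
Clearly $\Omega_J(h)\lesssim|J|/h$. By continuity of translations in $L^2$,
\begin{equation}\label{small}
h\,\Omega_J(h)\to0\qquad\text{as }h\to0.
\end{equation}

\begin{prop}\label{action}
There is a constant $C$ such that for all routes and all $\kappa,t>0$
\begin{align}
C^{-1}\Omega_\gamma(1/\kappa)-C&\le\log\Theta_\gamma(\kappa^2)-\kappa\ell\le C\,\Omega_\gamma(1/\kappa)+C,\label{logtheta}\\
C^{-1}\Omega_\gamma(r)-C&\le I_\gamma(t)-\frac{\ell^2}{4t}\le C\,\Omega_\gamma(r)+C.\label{excess}
\end{align}
\end{prop}

\begin{proof}
Put $a:=\sqrt c$. For a segment $J=[\alpha,\beta]$ consider the quadratic $K$-functional
\[
Q_J(h):=\inf_{g\in H^1(J)}\int_J\big(h^{-1}|a-g|^2+h|g'|^2\big)\,d\xi.
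\]
By truncation it suffices to consider $g$ with values in $[\sqrt{c_-},\sqrt{c_+}]$.

1) We first recall why
\begin{equation}\label{kfun}
1+\Omega_J(h)\asymp1+Q_J(h).
\end{equation}
Differences of $c$ and of $a$ are comparable. Writing $a=(a-g)+g$, we get
\begin{equation}\label{shift}
\int_{J\cap(J-s)}|c(\xi+s)-c(\xi)|^2d\xi\lesssim h\,Q_J(h),\qquad0<s\le h.
\end{equation}
Integration in $s$ gives $\Omega_J(h)\lesssim Q_J(h)$. Conversely, if $|J|\le h$, a constant $g$ shows that $Q_J(h)\lesssim1$. If $|J|>h$, cut $J$ into consecutive intervals $E_i$ of equal length between $h/3$ and $h/2$, and let $a_i$ be the mean of $a$ on $E_i$. Let $g$ interpolate the values $a_i$ linearly between the midpoints and be constant on the two remaining half intervals. Then
\begin{align*}
Q_J(h)&\lesssim\sum_i\frac1h\int_{E_i}|a-a_i|^2+\sum_i|a_{i+1}-a_i|^2\\
&\lesssim\frac1{h^2}\sum_i\iint_{(E_i\cup E_{i+1})^2}|a(\xi)-a(\xi')|^2\,d\xi\,d\xi'\lesssim\Omega_J(h).
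\end{align*}
This proves \eqref{kfun}. It implies that $1+\Omega_\gamma(h)\asymp1+\Omega_\gamma(h')$ whenever $h\asymp h'$.

2) Let $z=\kappa^2$ and $u:=\vartheta+\kappa\sqrt{c_-}\,\varsigma>0$. By Lemma~\ref{segment}(3), $u(\beta)\asymp\theta_J(\kappa^2)$. The Lipschitz function $w:=cu'/(\kappa u)$ solves
\[
w'=\kappa\Big(1-\frac{w^2}c\Big)=\kappa\psi\,(a-w),\qquad w(\alpha)=\sqrt{c_-},\qquad\text{where }\psi:=\frac{a+w}c.
\]
The sign of the right-hand side keeps $w$ in $[\sqrt{c_-},\sqrt{c_+}]$, so $\psi\asymp1$. Moreover,
\[
\big(\log(u\sqrt w)\big)'=\frac\kappa2\Big(\frac1w+\frac wc\Big)=\frac\kappa a+\frac{\kappa(w-a)^2}{2wc}.
\]
Integrating over $J$, we see that up to a bounded error $\log\theta_J(\kappa^2)-\kappa\ell(J)$ is comparable to $X:=\kappa\int_J(w-a)^2$.

The choice $g=w$ gives $Q_J(1/\kappa)\lesssim X$. On the other hand, for any $g$ as above, $f:=w-g$ solves $f'+\kappa\psi f=\kappa\psi(a-g)-g'$. Multiply by $f$, integrate, and use Young's inequality to obtain
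\[
\kappa\int_Jf^2\lesssim f(\alpha)^2+\int_J\big(\kappa|a-g|^2+\kappa^{-1}|g'|^2\big).
\]
Hence $X\lesssim1+Q_J(1/\kappa)$. Using \eqref{kfun} and summing over $J\in\gamma$, we arrive at \eqref{logtheta}.

3) If $\ell^2<L_0t$, all terms in \eqref{excess} are bounded. Otherwise the lower bound follows from \eqref{logtheta} with $\kappa=\ell/2t\asymp1/r$. For the upper bound, use \eqref{logtheta} at the maximizer $\kappa^2\asymp r^{-2}$ of Lemma~\ref{maximizer}, together with $\kappa\ell-\kappa^2t\le\ell^2/4t$.
\end{proof}

\section{Two-sided estimates}

We begin with the contribution of a single route from $x$ to $y$. Put
\[
\Psi^\gamma_t:=\frac{\phi_\gamma(r)}{r\sqrt t}\,e^{-I_\gamma(t)}.
\]

\begin{lemma}\label{single}
There are constants $L,M\ge1$ and $t_0>0$ such that the following hold for all routes and all $0<t\le t_0$.
\begin{enumerate}
\item If $\ell^2\ge Lt$, then $|K^\gamma_t|\asymp\Psi^\gamma_t$.
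\item In all cases $|K^\gamma_t|\lesssim\Psi^\gamma_t$.
\item In the positive case, if $\delta(x)\ge M\sqrt t$, then $K^\gamma_t\asymp\Psi^\gamma_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $t_0\le1/(2\lambda_0)$.

1) Let $\lambda$ be the maximizer of Lemma~\ref{maximizer} and $\sigma^2:=\Sigma_2(\lambda)$. Then $\sigma\asymp r\sqrt t$ and $\lambda^2\sigma^2\asymp\lambda t\asymp\ell^2/t$. If $L$ is large, then $\lambda\ge2\lambda_0$, and by \eqref{size} we may apply Lemma~\ref{saddle} below to $\Theta=\Theta_\gamma$ and $F=\Theta_\gamma R^\gamma$. It gives $|K^\gamma_t|\asymp\sigma^{-1}|F(\lambda)|e^{-I_\gamma(t)}\asymp\Psi^\gamma_t$.

In the rest of the proof we may assume that $\ell^2<Lt$. Then $r\asymp\sqrt t$ and $\Psi^\gamma_t\asymp\phi_\gamma(\sqrt t)/t$.

2) By \eqref{size} and Lemma~\ref{segment}(3), $|R^\gamma_z|\lesssim\phi_\gamma(\sqrt t)(1+t|z|)^C$ on $\mathcal C_{1/t}$. Integration gives the claim.

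3) Let $K^0$ and $R^0$ be the kernels belonging to the diagonal matrix with entries $-|b_{ii}|$. Then $K_s(x,x)\ge K^0_s(x,x)$ by domination. The form of this diagonal matrix is symmetric and non-negative, so $K^0_s(x,x)=\|K^0_{s/2}(x,\cdot)\|_2^2$ is non-increasing in $s$. For $\lambda=1/(M^2t)$, Lemma~\ref{green} and \eqref{ultra} yield
\[
C^{-1}M\sqrt t\le R^0_\lambda(x,x)=\int_0^\infty e^{-\lambda s}K^0_s(x,x)\,ds\le C\sqrt t+M^2t\,K^0_t(x,x).
\]
Here $C$ does not depend on $M$, provided $t_0$ is small in terms of $M$. Fixing $M$ large, we conclude that
\begin{equation}\label{diag}
K_s(x,x)\gtrsim t^{-1/2},\qquad0<s\le t.
\end{equation}

By the proof of Proposition~\ref{expansion}, $R^\gamma_\lambda=R_\lambda(x,x)\hat\nu(\lambda)$, where $\hat\nu$ is the Laplace transform of a positive measure $\nu$. For $\lambda\ge1/t$, \eqref{size} and \eqref{cosh} show that
\[
\hat\nu(\lambda)\asymp\frac{\sqrt\lambda\,\phi_\gamma(\lambda^{-1/2})}{\Theta_\gamma(\lambda)},\qquad1\le\Theta_\gamma(\lambda)\le e^{C\sqrt{\lambda t}}.
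\]
Consequently, for all $a\ge1$,
\[
e^{-C\sqrt a}\,\hat\nu(1/t)\le\hat\nu(a/t)\le\nu([0,t))+e^{1-a}\,\hat\nu(1/t).
\]
A large fixed $a$ gives $\nu([0,t))\gtrsim\hat\nu(1/t)\asymp\phi_\gamma(\sqrt t)/\sqrt t$. Finally,
\[
K^\gamma_t\ge\int_{[0,t)}K_{t-s}(x,x)\,\nu(ds).
\]
Indeed, equality holds for almost every $t$, and the inequality extends to every $t$ by continuity and Fatou's lemma. With \eqref{diag} this gives $K^\gamma_t\gtrsim\phi_\gamma(\sqrt t)/t$.
\end{proof}

\begin{theo}\label{main}
Let $c$ be measurable with $0<c_-\le c\le c_+$, and let $B$ be any complex matrix. There is a constant $C$, depending only on $\mG$, $\mD$, $c_\pm$ and $B$, such that
\[
|K_t(x,y)|\le C\,H_t(x,y)\qquad\text{for all }x,y\in\mG^\circ,\ 0<t\le1.
\]
If the semigroup is positive, then in the same range
\[
C^{-1}H_t(x,y)\le K_t(x,y)\le C\,H_t(x,y).
\]
\end{theo}

\begin{proof}
If there is no route, then $K_t(x,y)=H_t(x,y)=0$. In steps 1)--3) we assume $t\le t_0$. We decrease $t_0$ when needed, and in particular $r\le\sqrt t\le\eta\wedge1$. Set $|J_k|:=\infty$ if the $k$-th step is a jump. By the definitions,
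\begin{equation}\label{ratio}
\frac{\Psi^\gamma_t}{H^\gamma_t}=\Big(1\wedge\frac{\delta(y)}r\Big)^{-1}\prod_{k=1}^q\frac{r\wedge d_k}{r\wedge|J_k|}.
\end{equation}

1) \emph{The upper bound.} As $d_k\le|J_k|$, each factor of the product is at most $1$. If $q\ge1$ and $|J_q|\ge r$, the last factor is at most $1\wedge(\delta(y)/r)$. Thus $\Psi^\gamma_t\le H^\gamma_t$, except possibly when $\delta(y)<r$ and either $q=0$ or $|J_q|<r$. If no route is exceptional, we conclude by Proposition~\ref{expansion} and Lemma~\ref{single}(2).

Suppose that $\gamma$ is exceptional. If $q\ge1$, then $0<\dist(p_{q-1},\mD)<2r<l$. So $p_{q-1}$ is not a vertex of $\mG$, which means that $p_{q-1}=x$ and $q=1$. Whether $q=0$ or $q=1$, we get $N=0$, $\ell\lesssim r\asymp\sqrt t$ and $\delta(x),\delta(y)<2r$. Hence $H^\gamma_t\asymp t^{-3/2}\delta(x)\delta(y)$, and Lemma~\ref{bdry} gives $|K_t(x,y)|\lesssim H^\gamma_t$.

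2) \emph{The dominant route.} Let $\gamma$ maximize $H^\gamma_t$, so that $H^\gamma_t\asymp H_t(x,y)$. We claim that
\begin{equation}\label{taut}
d_k\ge\eta\wedge\delta(p_k)\wedge|J_k|,\qquad1\le k\le q.
\end{equation}
Suppose this fails for some $k$. Then for some $j<k$ an arc $\pi\subset\mG^\circ$ of length $d_k<\eta\wedge|J_k|$ joins $p_j$ to $p_k$. Let $\gamma_{jk}$ be the part of $\gamma$ between these two points.

We show that $\gamma_{jk}$ contains a segment with $|J|\ge l/4$. Only the first and the last step of a route can be segments shorter than $l$. So otherwise $\gamma_{jk}$ would consist of a possibly empty string of jumps, with at most one segment shorter than $l/4$ at either end. If there are jumps, the ends of the string are distinct vertices of $\mG$ at distance less than $l/2+\eta<l$. If there are none, $\gamma_{jk}$ is an arc, which differs from $\pi$ because $|J_k|>d_k$. The two arcs then contain a cycle of length less than $l/2+\eta<l$. Both conclusions contradict the definition of $l$.

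Replace $\gamma_{jk}$ by $\pi$ and erase loops. This produces a route $\gamma'$ from $x$ to $y$. Since $\theta_J\ge1$ on $[0,\infty)$, \eqref{cosh} gives
\[
\log\Theta_\gamma(\lambda)\ge\log\Theta_{\gamma'}(\lambda)+\ell_0\sqrt\lambda-\log2,\qquad\lambda\ge0.
\]
Use this at the point $\lambda+\ell_0^2/4t^2$, and recall that $\Theta_{\gamma'}$ is non-decreasing. Taking the supremum over $\lambda$, we find
\[
I_\gamma(t)\ge I_{\gamma'}(t)+\frac{\ell_0^2}{4t}-\log2.
\]
Since $t\lesssim r_\gamma,r_{\gamma'}\le1$, it follows that $H^{\gamma'}_t\gtrsim t^Ce^{\ell_0^2/4t}H^\gamma_t$. For small $t_0$ this contradicts the choice of $\gamma$, and \eqref{taut} is proved.

For $0<k<q$ the point $p_k$ is a vertex of $\mG$, so $\delta(p_k)\ge r$. By \eqref{taut} the corresponding factors in \eqref{ratio} equal $1$, and the factor with $k=q$ is at least $1\wedge(\delta(y)/r)$. Thus $\Psi^\gamma_t\ge H^\gamma_t$ for every route that satisfies \eqref{taut}.

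3) \emph{The lower bound.} Assume positivity, and let $\gamma$ be as in 2). By Proposition~\ref{expansion}, $K_t(x,y)\ge K^\gamma_t$. If $\ell^2\ge Lt$ or $\delta(x)\ge M\sqrt t$, Lemma~\ref{single} gives $K^\gamma_t\gtrsim\Psi^\gamma_t\ge H^\gamma_t$, as required.

In the remaining case $\gamma$ is too short to reach a vertex of $\mG$. So $x$ and $y$ lie on one edge, within $C\sqrt t$ of the same Dirichlet end, and $H^\gamma_t\asymp t^{-3/2}\delta(x)\delta(y)$. Let $E$ be the set of points of this edge whose distance from that end lies in $[M\sqrt t,2M\sqrt t]$. For $p\in E$, the direct route from $p$ to $y$ satisfies \eqref{taut} and has length at most $C\sqrt t$. By Lemma~\ref{single}(3), $K_{t/2}(p,y)\gtrsim\delta(y)/t$. The same argument for $B^\top$, with $M$ chosen to serve for both matrices, gives $K_{t/2}(x,p)\gtrsim\delta(x)/t$. Therefore
\[
K_t(x,y)\ge\int_EK_{t/2}(x,p)K_{t/2}(p,y)\,dp\gtrsim t^{-3/2}\delta(x)\delta(y).
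\]

4) \emph{Times in $[t_0,1]$.} Let $\Delta(x,y):=\delta(x)\delta(y)$ if $\rho(x,y)<\infty$, and $\Delta(x,y):=0$ otherwise. Then $H_t\asymp\Delta$ for $t$ in any fixed compact subset of $(0,\infty)$. Moreover, $\int_\mG\Delta(x,p)\Delta(p,y)\,dp\asymp\Delta(x,y)$. Here the upper bound follows from the triangle inequality for $\rho$, and the lower one by integrating over an edge that contains $x$. It remains to write $T(t)=T(t/k)^k$ with $k=\lceil1/t_0\rceil$.
\end{proof}

For large times the semigroup behaves like the powers of a non-negative, possibly reducible matrix. Call $x,y\in\mG^\circ$ equivalent if $\rho(x,y)$ and $\rho(y,x)$ are both finite. Each class contains an open edge, so there are at most $m$ classes. They are partially ordered by writing $U\to U'$ if $\rho$ is finite on $U\times U'$. By Proposition~\ref{expansion}, the block $T_{UU'}(t):=\mathbf 1_UT(t)\mathbf 1_{U'}$ vanishes unless $U\to U'$. Hence $(T_{UU}(t))_{t\ge0}$ is a semigroup on $L^2(U)$. Let $\omega_U$ be its growth bound.

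A \emph{chain} from $x$ to $y$ is a sequence $\mathcal U=(U_0\to\dots\to U_p)$ of distinct classes with $x\in U_0$ and $y\in U_p$. Let $\omega(\mathcal U):=\max_i\omega_{U_i}$, and let $n(\mathcal U)$ be the number of indices at which this maximum is attained.

\begin{theo}\label{large}
If the semigroup is positive, then
\[
K_t(x,y)\asymp\delta(x)\delta(y)\sum_{\mathcal U}t^{n(\mathcal U)-1}e^{\omega(\mathcal U)t}\qquad\text{for all }x,y\in\mG^\circ,\ t\ge1.
\]
The sum is over the chains from $x$ to $y$, and the constants may also depend on $c$. In particular, if $\rho$ is finite everywhere, then $K_t(x,y)\asymp\delta(x)\delta(y)e^{s(A)t}$ for $t\ge1$.
\end{theo}

\begin{proof}
Let $k:=\lceil t\rceil+m$ and $\tau:=t/k\in[\frac1{m+2},1]$, and write $P_{UU'}:=T_{UU'}(\tau)$. By Theorem~\ref{main}, if $U\to U'$, the kernel of $P_{UU'}$ is comparable to $\delta\otimes\delta$ on $U\times U'$. So $P_{UU}$ is compact and positive, and $P_{UU}\delta\gtrsim\delta$ on $U$. Its spectral radius $e^{\tau\omega_U}$ is therefore non-zero, and by the Krein--Rutman theorem it is an eigenvalue with a non-negative eigenfunction $\varphi$. The eigenvalue equation gives $\varphi\asymp\delta$ on $U$ after normalization. It follows that the kernel of $P_{UU}^j$ is comparable to $e^{j\tau\omega_U}\delta\otimes\delta$ on $U\times U$, uniformly in $j\ge1$ and $\tau$.

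Now expand $T(\tau)^k$ in blocks. Then $K_t(x,y)$ is the sum, over all chains and all integers $k_i\ge0$ with $k_0+\dots+k_p=k-p$, of the kernels of
\[
P_{U_0U_0}^{k_0}P_{U_0U_1}P_{U_1U_1}^{k_1}\cdots P_{U_{p-1}U_p}P_{U_pU_p}^{k_p}.
\]
Each of them is comparable to $\delta(x)\delta(y)\exp(\tau\sum_ik_i\omega_{U_i})$. Factor out $e^{(k-p)\tau\omega(\mathcal U)}$. The indices with $\omega_{U_i}<\omega(\mathcal U)$ then contribute convergent geometric series. Once their $k_i$ are fixed, the other $k_i$ can be chosen in $O(k^{n(\mathcal U)-1})$ ways, and this order is attained when the former all vanish. Since $k\asymp t$, the claim follows.
\end{proof}

\section{Gaussian estimates}

The following observation will be used twice. Let $x\neq y$ in $\mG^\circ$ be the endpoints of a subinterval $J$ of an edge $\me_j$, with $|J|\le\eta$. By considering first and last steps, one sees that any other route $\gamma$ from $x$ to $y$ traverses all of $\me_j\setminus J$. Hence
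\begin{equation}\label{gap}
\ell(J)\le\ell_0\qquad\text{and}\qquad\ell(\gamma)\ge7\ell_0.
\end{equation}

\begin{theo}\label{gauss}
Let $B$ be any complex matrix.
\begin{enumerate}
\item One has $|K_t|\lesssim\widetilde H_t$ for $t\le1$. For every $\omega>s(A)$ there is $C_\omega$, which may also depend on $c$, such that
\[
|K_t(x,y)|\le C_\omega\,t^{-1/2}\exp\Big(\omega t-\frac{\rho(x,y)^2}{4t}\Big)\qquad\text{for all }x,y\in\mG^\circ,\ t>0.
\]
\item Let $d:\mG^\circ\times\mG^\circ\to[0,\infty]$ satisfy the triangle inequality. If for some $C'$ one has $|K_t(x,y)|\le C't^{-1/2}e^{-d(x,y)^2/4t}$ for all $x,y\in\mG^\circ$ and $t\le1$, then $d\le\rho$.
\item A bound $|K_t(x,y)|\le C't^{-1/2}e^{-b\dist(x,y)^2/t}$, $t\le1$, holds for some $b,C'>0$ if and only if $B$ is diagonal.
\end{enumerate}
\end{theo}

\begin{proof}
1) By \eqref{excess}, $H_t\lesssim\widetilde H_t\lesssim t^{-1/2}e^{-\rho^2/4t}$ for $t\le1$, so Theorem~\ref{main} covers these times. For $t\ge1$ use Lemma~\ref{bdry}, and note that $K_t$ vanishes where $\rho=\infty$, while $\rho$ is bounded elsewhere.

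2) Fix $x,y$ and let $\lambda\to\infty$. Since $\lambda t+d^2/4t\ge d\sqrt\lambda$, the assumption and \eqref{ultra} imply
\[
R_\lambda(x,y)=O\big(e^{-d(x,y)\sqrt\lambda}+e^{-\lambda}\big).
\]
On the other hand, by \eqref{size}, \eqref{logtheta} and \eqref{small}, for large $\lambda$
\[
|R^\gamma_\lambda|\asymp\lambda^{-(N+1)/2}/\Theta_\gamma(\lambda),\qquad\log\Theta_\gamma(\lambda)=(\ell+o(1))\sqrt\lambda.
\]
In the situation of \eqref{gap} the route $J$ dominates the expansion of $R_\lambda(x,y)$, so $d(x,y)\le\ell(J)$. Likewise $d(x,x)=0$. If $i\ne h$ and $b_{ih}\ne0$, the single jump from $\mv_i$ to $\mv_h$ contributes a term of exact order $\lambda^{-1}$, and all other routes contribute $O(\lambda^{-3/2})$. So $d(\mv_i,\mv_h)=0$. Every route is a concatenation of jumps and short intervals, and the triangle inequality gives $d\le\rho$.

3) If $B$ is diagonal, then $\rho\ge\dist/\sqrt{c_+}$ and (1) applies. Otherwise $\rho$ vanishes at a pair of distinct vertices, and (2) excludes $d=2\sqrt b\,\dist$.
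\end{proof}

\begin{theo}\label{besov}
Let the semigroup be positive. Then
\[
\lim_{t\to0}4t\log K_t(x,y)=-\rho(x,y)^2\qquad\text{for all }x,y\in\mG^\circ.
\]
Moreover, the following are equivalent.
\begin{enumerate}
\item There is $C'$ such that $\widetilde H_t/C'\le K_t\le C'\widetilde H_t$ on $\mG^\circ\times\mG^\circ$ for all $0<t\le1$.
\item On every edge $c$ belongs to $B^{1/2}_{2,\infty}$, that is,
\[
\sup_{0<h<l_j}\ \frac1h\int_0^{l_j-h}|c(\xi+h)-c(\xi)|^2\,d\xi<\infty\qquad\text{on }\me_j,\quad j=1,\dots,m.
\]
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{excess} and \eqref{small}, $tI_\gamma(t)\to\ell^2/4$ for each route. The limit thus follows from Theorem~\ref{main}.

If (2) holds, then $\Omega_\gamma$ is bounded, uniformly in $\gamma$. By \eqref{excess} we get $H_t\asymp\widetilde H_t$, which is (1).

Assume (1), and allow constants to depend on $C'$. Then $H_t\gtrsim\widetilde H_t$ by Theorem~\ref{main}. Let $J=[x,y]$ have length $\eta$ and lie in the interior of an edge $\me_j$. By \eqref{gap}, every other route from $x$ to $y$ satisfies
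\[
H^\gamma_t\lesssim\widetilde H^\gamma_t\lesssim t^{-2}e^{-12\ell_0^2/t}\widetilde H^J_t.
\]
Hence $H^J_t\gtrsim\widetilde H^J_t$ for small $t$. By \eqref{excess}, $\Omega_J(h)\lesssim1$ for all small $h$, uniformly in $J$. By Fatou's lemma this remains true when $J$ touches an end of $\me_j$. Cover $\me_j$ by finitely many such intervals, consecutive ones overlapping in length at least $\eta/2$. It follows that $\Omega_{\me_j}(h)$ is bounded for small $h$, and hence for all $h$. Now \eqref{kfun} and \eqref{shift} give (2).
\end{proof}

Condition (2) holds if $c$ is edgewise of bounded variation or H\"older continuous of order $\frac12$. In particular, the next result applies under the assumptions of \cite[Thm.~4.7]{Mu07}.

\begin{cor}
Let $B$ be real and diagonal, and let $c\in B^{1/2}_{2,\infty}$ on every edge. If $\rho=\rho(x,y)$ is finite and $t\le1$, then, with constants that also depend on $c$,
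\[
K_t(x,y)\asymp\Big(1\wedge\frac{\delta(x)(\rho+\sqrt t)}t\Big)\Big(1\wedge\frac{\delta(y)(\rho+\sqrt t)}t\Big)\frac{e^{-\rho^2/4t}}{\sqrt t}.
\]
\end{cor}

\begin{proof}
There are no jumps, and $(1+s)^2e^{-s^2/4}\lesssim(1+s_0)^2e^{-s_0^2/4}$ for $s\ge s_0\ge0$. With $s=\ell/\sqrt t$ and $s_0=\rho/\sqrt t$, this shows that $\widetilde H_t(x,y)$ is comparable to the term of a shortest route.
\end{proof}

\begin{rems}
1) The example by which \cite[\S~4]{Mu07} shows the failure of Davies' method is $\mG=[0,1]$, $\mD=\emptyset$, $c\equiv1$ and $B=\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. With $s:=|x-y|$, Theorem~\ref{besov} gives
\[
K_t(x,y)\asymp\frac1{\sqrt t}\,e^{-s^2/4t}+\frac{\sqrt t}{1-s+\sqrt t}\,e^{-(1-s)^2/4t},\qquad t\le1.
\]
Thus $K_t(0,1)\asymp1$, and the usual Gaussian estimate is false here.

2) The H\"older exponent $\frac12$ cannot be lowered. Let $\mG=[0,1]$, $\mD=\emptyset$, $B=0$, $0<\alpha<\frac12$, and $c(\xi)=c_0+\sum_{k\ge1}2^{-\alpha k}\cos(2^k\pi\xi)$ with $c_0$ large. Then $c\in C^\alpha$, and Parseval's identity gives $\Omega_{[0,1]}(h)\asymp h^{2\alpha-1}$ for small $h$. By Theorem~\ref{main} and \eqref{excess},
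\[
K_t(0,1)=t^{-1/2}\exp\Big(-\frac{\rho(0,1)^2}{4t}-E(t)\Big),\qquad E(t)\asymp t^{2\alpha-1}\quad\text{as }t\to0.
\]

3) Without positivity the lower bound can fail even for $|K_t|$. Join $\mv_4$ to $\mv_1,\mv_2,\mv_5$, and $\mv_5$ to $\mv_3$, by unit edges. Let $c\equiv1$, $\mD=\{\mv_5\}$, $b_{31}=-b_{32}=1$, and let all other entries of $B$ vanish. By symmetry the two routes from $\mv_3$ to $\mv_4$ cancel, so $K_t(\mv_3,\mv_4)=0$ for all $t$.

4) In \cite[Thm.~4.7]{Mu07} the edges are laid end to end on $(0,m)$, and $|x-y|$ refers to this interval. A vertex $\mv\notin\mD$ of degree at least $3$ then corresponds to several distinct integers, whereas $K_t(\mv,\mv)\asymp t^{-1/2}$. That statement should therefore be read with $\dist(x,y)$ in place of $|x-y|$. Under its assumptions $s(A)<0$ by \cite[Cor.~3.3]{Mu07}, so Theorem~\ref{gauss} also replaces the factor $e^t$ by a decaying one.
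\end{rems}

\section{A technical lemma}

It remains to prove the saddle point estimate used in Lemma~\ref{single}. It requires no regularity of the zeros of $\Theta$, which is why measurable coefficients can be allowed.

\begin{lemma}\label{saddle}
For every $P\ge1$ there is $\varepsilon_0>0$ with the following property. Let $\Theta(z)=\prod_k(1+z/\mu_k)$, where $\mu_k>0$ and $\sum_k1/\mu_k<\infty$. Let $\lambda>0$, put
\[
t:=\sum_k\frac1{\lambda+\mu_k},\qquad\sigma:=\Big(\sum_k\frac1{(\lambda+\mu_k)^2}\Big)^{1/2},
\]
and assume that $\varepsilon:=1/(\lambda\sigma)\le\varepsilon_0$. Let $F$ be holomorphic on $\{z\in S:|z|>\lambda/2\}$, with $F(\lambda)\ne0$ and $|F(z)|\le P(1+|z|/\lambda)^P|F(\lambda)|$. Then
\[
\frac1{2\pi i}\int_{\mathcal C_\lambda}e^{zt}\frac{F(z)}{\Theta(z)}\,dz=\frac{e^{\lambda t}F(\lambda)}{\sqrt{2\pi}\,\sigma\,\Theta(\lambda)}\,(1+E)\qquad\text{with }|E|\le\frac12.
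\]
\end{lemma}

\begin{proof}
Put $\tau_k:=1/(\sigma(\lambda+\mu_k))$. Then $\sum_k\tau_k^2=1$ and $0<\tau_k\le\varepsilon\wedge1$. The substitution $z=\lambda+\zeta/\sigma=\lambda(1+\varepsilon\zeta)$ gives
\[
1+E=\frac1{\sqrt{2\pi}\,i}\int_{\mathcal C_0}\frac{F(\lambda(1+\varepsilon\zeta))}{F(\lambda)}\,\Pi(\zeta)\,d\zeta,\qquad\Pi(\zeta):=\prod_k\frac{e^{\tau_k\zeta}}{1+\tau_k\zeta}.
\]
It suffices to show that $E\to0$ along every sequence of data with $P$ fixed and $\varepsilon\to0$.

1) Let $\xi=se^{\pm2\pi i/3}$ with $s\ge0$. Since $1-s+s^2/2\ge e^{-s}$,
\[
\Big|\frac{1+\xi}{e^\xi}\Big|^2=e^s(1-s+s^2)\ge1+\frac{s^2}2e^s\ge e^{2b(s\wedge s^2)}
\]
for an absolute constant $b>0$. As $\tau_k\ge\tau_k^2$, it follows that $|\Pi(\zeta)|\le e^{-b(|\zeta|\wedge|\zeta|^2)}$ on $\mathcal C_0$. For $\varepsilon\le1$ the integrand is thus dominated by the integrable function $P(2+|\zeta|)^Pe^{-b(|\zeta|\wedge|\zeta|^2)}$.

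2) Fix $\zeta$. When $\varepsilon|\zeta|\le\frac14$, Taylor's formula gives $\Pi(\zeta)=\exp(\zeta^2/2+O(\varepsilon|\zeta|^3))$. Cauchy's estimate on the disc $|z-\lambda|<\lambda/2$ gives $F(\lambda(1+\varepsilon\zeta))/F(\lambda)=1+O(\varepsilon|\zeta|)$, with a constant that depends only on $P$. By dominated convergence,
\[
1+E\to\frac1{\sqrt{2\pi}\,i}\int_{\mathcal C_0}e^{\zeta^2/2}\,d\zeta=1,
\]
where the last integral is evaluated by turning $\mathcal C_0$ onto the imaginary axis.
\end{proof}

\end{document}
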